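\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cI}{\mathcal I}
\newcommand{\hI}{\widehat{\mathcal I}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hJ}{\widehat{\mathcal J}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bF}{\mathbf F}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
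\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Germs of holomorphic diffeomorphisms linearizable on an ideal\\
and families of totally real manifolds of $(\C^n,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a family of germs of holomorphic diffeomorphisms of $(\C^n,0)$ with diagonal
linear parts, and any ideal preserved by these linear parts. We prove that every formal
linearization on the ideal is approximated by holomorphic ones under two hypotheses: a Brjuno
condition involving only the monomials outside the ideal, and an explicit condition which we
call absence of drift. For monomial ideals the second hypothesis is necessary. This gives the
exact range of validity of a theorem of Stolovitch, which fails without it.

In the second part we deduce that, under the same hypotheses, a family of totally real manifolds
which can be formally straightened on an ideal can be holomorphically straightened on it, even
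in the presence of resonances.
\end{abstract}

\section{Introduction}

This article is about analytic subsets of $(\C^n,0)$ on which a family of germs of holomorphic
diffeomorphisms acts linearly. Let $F$ be a finite family of such germs with diagonal linear
parts $D$, and let $\cI$ be an ideal preserved by $D$. To linearize $F$ on $\cI$ is to find
coordinates in which all the nonlinear terms of $F$ belong to $\cI$. We ask for which pairs
$(D,\cI)$ a formal solution of this problem guarantees a holomorphic one.

For $\cI=0$ the question goes back to Siegel \cite{Sie} and Brjuno \cite{Brj}. R\"ussmann
\cite{Rus} allowed resonances, and families were treated by Gramchev and Yoshino \cite{GY} and by
Raissy \cite{Rai13}. P\"oschel \cite{Pos} solved the case of a non-resonant coordinate subspace,
and Raissy \cite{Rai10} extended linearizations from an osculating invariant manifold to a
neighborhood. For vector fields, Stolovitch \cite{Sto94} treated the ideal generated by the
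monomial first integrals. Recently Mart\'{\i}n-Vega and Panazzolo \cite{MP} proved that Bruno's
ideal is analytic when the field preserves all the coordinate hyperplanes.

The closest earlier result is Stolovitch's \cite[Theorem 2.1]{Sto15}. It asserts a positive
answer for commuting families and all monomial ideals, provided that the formal linearization has
no resonant terms. It requires a Brjuno condition on all the small divisors of $D$. If some
variable is absent from the generators of $\cI$ (a ``properly embedded'' ideal), only the
divisors coming from monomials outside $\cI$ are needed.

One would like this weaker condition to suffice for every ideal. That is false, and so is the
theorem of \cite{Sto15} in the generality in which it is stated (Example \ref{ex}). An eigenvalue
transverse to the zero set of $\cI$ may vary with a first integral, and then meet infinitely many
resonances. We call this a drift. Our main result, Theorem \ref{main}, is that nothing else can
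go wrong. In the absence of drift the weaker Brjuno condition suffices for every invariant ideal,
monomial or not, with no assumption of commutativity, of proper embedding, or on the resonant
terms. Theorem \ref{converse} shows that the absence of drift is necessary for every monomial
ideal, and for every invariant ideal in the case of a single germ. The two cases emphasized in
\cite{Sto15}, the zero ideal and the resonant ideal, have no drift and so remain valid. Section
\ref{real} applies the result to the straightening of totally real manifolds, a problem studied
by Webster \cite{Web} and in \cite{Sto15}.

The proof shows that a formal linearization is a convergent function of the coordinates and of
finitely many formal first integrals. We then use an invariant form of Artin's theorem
\cite{Art}, due to Bierstone and Milman \cite{BM}. Several other ideas are borrowed. The
counting of small divisors is that of Siegel and Brjuno. The use of the derivative of the
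conjugacy as a frame is classical in KAM theory \cite{LGJV}. The splitting into low and high
modes follows Bony's paralinearization \cite{Bon} (see also \cite{AS}). The accumulating poles
in the counterexamples recall van Strien's center manifolds \cite{Str}.

Two questions are not settled here. We do not prove that the absence of drift is necessary for
several germs and a non-monomial ideal. Nor do we claim that the Brjuno condition is optimal,
as it is for one germ in dimension one \cite{Yoc}.

\section{Families of diffeomorphisms of $(\C^n,0)$ and their linearization on an ideal}

Fix invertible matrices $D_i=\diag(\mu_{i,1},\dots,\mu_{i,n})$, $1\le i\le l$, and holomorphic
germs $F_i(x)=D_ix+f_i(x)$ with $f_i$ of order at least two. The $F_i$ need not commute. We
write $\cO$ and $\hO$ for the rings of convergent and formal power series in $x$, $\fm$ for
their maximal ideals, and $\hI=\cI\hO$. These rings are noetherian, their ideals are
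$\fm$-adically closed, and $\hO$ is faithfully flat over $\cO$. The canonical basis is $(e_j)$,
and $\N^S$ is the set of multi-indices supported in $S\subset\{1,\dots,n\}$.

Put $\mu_j=(\mu_{1,j},\dots,\mu_{l,j})\in(\C^*)^l$ and $\mu^Q=\mu_1^{q_1}\cdots\mu_n^{q_n}$,
and give $\C^l$ the maximum norm. The \emph{weight} of $x^Q$ is $\mu^Q$. For a series $f$, let
$f_\chi$ be the sum of its terms of weight $\chi$. If $f=f_\chi$ for some $\chi$, we call $f$ a
\emph{semi-invariant}; for $\chi=1$ it is a \emph{first integral}. By Dickson's lemma, the
algebra of polynomial first integrals is generated by finitely many monomials, and every series
of weight $\chi$ is a finite sum
\begin{equation}\label{finite}
\textstyle\sum_a x^{Q_a}c_a(x),\qquad \mu^{Q_a}=\chi,
\end{equation}
where the $c_a$ are first integrals, convergent if the series is.

An ideal $\cI\subset\cO$ is \emph{invariant} if it is stable under the maps
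$f\mapsto f\circ D_i$. These maps are simultaneously diagonal on each $\cO/\fm^N$. Hence $\cI$
and $\hI$ contain the components $f_\chi$ of their elements, and $\cI$ is generated by finitely
many semi-invariants. Monomial ideals are invariant. From now on $\cI$ is a proper invariant
ideal, with zero set $V(\cI)$.

\begin{defi}
\begin{enumerate}
\item A formal or holomorphic map $\Phi$, tangent to the identity, is a {\bf linearization of
$F$ on $\cI$} if $F_i\circ\Phi\equiv\Phi\circ D_i \bmod\hI$ for all $i$. Equivalently,
$\Phi^{-1}\circ F_i\circ\Phi\equiv D_i\bmod\hI$.
\item The {\bf resonant part} of $\Phi$ is $\Pi\Phi=((\Phi_j)_{\mu_j})_{1\le j\le n}$. A formal
map {\bf converges modulo $\cI$} if it is congruent modulo $\hI$ to a holomorphic one.
\item For $k\ge0$, let $\omega_k$ be the least of $1$ and of the nonzero numbers
$|\mu^Q-\mu_j|$ with $|Q|\le2^k$, $x^Q\notin\cI$, $1\le j\le n$. The family $D$ is
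{\bf diophantine on $\cI$} if $\sum_k2^{-k}\ln(1/\omega_k)<\infty$.
\item The family $D$ is {\bf drift-free on $\cI$} if, for every $j$ and every
$g\in\cI\cap\fm^2$ of weight $\mu_j$, the first integral $u=\partial_jg$ satisfies
\begin{equation}\label{drift}
\inf\left\{|\mu^Q-\mu_j|\ :\ \mu^Q\neq\mu_j,\ \ u^mx^Q\notin\cI\ \text{for all } m\in\N\right\}>0,
\end{equation}
with $\inf\emptyset=+\infty$.
\end{enumerate}
\end{defi}

Item 3 is equivalent to the condition $(\omega(D,\cI))$ of \cite{Sto15}. To understand item 4,
take $l=1$. The map $Dx+g(x)e_j$ is linear on $\cI$, but its $j$-th multiplier is $\mu_j+u$,
which may vary along $V(\cI)$.

\begin{rema}\label{monomial}
If $\cI$ is monomial, it is enough to check (\ref{drift}) with $u=x^R$, where $R\ne0$,
$\mu^R=1$ and $x_jx^R\in\cI$. These come from $g=x_jx^R$. Any other $\partial_jg$ lies in the
ideal generated by finitely many such $x^R$, so if $x^Q$ is killed modulo $\cI$ by a power of
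each of them, it is killed by a power of $\partial_jg$.
\end{rema}

\begin{theo}\label{main}
Let $\cI$ be a proper invariant ideal, and assume that $D$ is diophantine and drift-free on
$\cI$. Let $\Phi$ be a formal linearization of $F$ on $\cI$.
\begin{enumerate}
\item For every $N$, there is a holomorphic linearization of $F$ on $\cI$ with the same $N$-jet
as $\Phi$.
\item If $\Pi\Phi$ converges modulo $\cI$, then so does $\Phi$.
\end{enumerate}
\end{theo}

In particular, in suitable holomorphic coordinates, $V(\cI)$ is invariant under $F$, which acts
on it as $D$. If $\cI$ is monomial and $\Phi-\Id$ has no resonant term and no monomial in $\cI$,
then $\Phi$ itself converges. The converse needs no arithmetic hypothesis.

\begin{theo}\label{converse}
Assume that $D$ is not drift-free on $\cI$.
\begin{enumerate}
\item If $\cI$ is monomial, there is a commuting family $F$ with linear part $D$ which has a
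formal linearization $\Phi$ on $\cI$, with $\Pi\Phi=\Pi(\Phi^{-1})=\Id$, but no holomorphic one.
\item If $l=1$, there is a germ $F$ with linear part $D$ and a formal linearization $\Phi$ of
$F$ on $\cI$, with $\Pi\Phi=\Id$, which does not converge modulo $\cI$.
\end{enumerate}
\end{theo}

\begin{coro}
Let $\cI$ be a monomial ideal on which $D$ is diophantine. Formal linearizability on $\cI$
implies holomorphic linearizability on $\cI$ for all families with linear part $D$ (or for all
commuting ones) if and only if $D$ is drift-free on $\cI$.
\end{coro}

\begin{coro}
Let $D$ be diophantine on $\cI$. The conclusions of Theorem \ref{main} hold if $\cI=\cJ^k$ with
$\cJ$ invariant and $k\ge2$. They also hold if every nonconstant monomial first integral
vanishes on $V(\cI)$.
\end{coro}

Indeed, in both cases a power of $u$ belongs to $\cI$, so the set in (\ref{drift}) is empty. The
first case contains $\cI=0$. The second contains the resonant ideal of \cite{Sto15} and the
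setting of \cite{Pos}.

\begin{exam}\label{ex}
Let $\lambda=e^{i\pi(\sqrt5-1)}$, $D=\diag(1,\lambda,-1)$, $\cI=(x_3)$ and
$$
F(x)=\Big(x_1,\ \lambda x_2,\ -(1+x_1)x_3+\frac{x_2^2}{1-x_2}\Big).
$$
The ideal is properly embedded and $|\lambda^k\pm1|\ge \mathrm{const}/k$, so all the arithmetic
hypotheses of \cite{Sto15} hold. A graph $x_3=\phi(x_1,x_2)$ is invariant exactly when
$\phi(x_1,\lambda x_2)+(1+x_1)\phi=x_2^2/(1-x_2)$. The only formal solution is
$$
\phi=\sum_{k\ge2}\frac{x_2^k}{1+\lambda^k+x_1}.
$$
The map $\Phi=x+\phi e_3$ conjugates $F$ to $(x_1,\lambda x_2,-(1+x_1)x_3)$, and
$\Phi^{\pm1}-\Id$ has no resonant term. But $\phi$ diverges, because the poles $-1-\lambda^k$
accumulate at $0$. Hence there is no holomorphic linearization on $\cI$. The gap in \cite{Sto15}
lies in its Lemma 2.5, where $|\mu^{P+e_a}-\mu_a|$ is bounded below by $\omega_k$ although it
vanishes when $\mu^P=1$.
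\end{exam}

We first prove Theorem \ref{main}, whose hypotheses remain in force until the proof of Theorem
\ref{converse}.

\paragraph{Series which converge up to first integrals.}
Let $\cR\subset\hO$ be the ring of series $E(x,c(x))$, where $c$ is any finite list of formal
first integrals vanishing at $0$ and $E(x,c)$ is convergent. It is stable under composition with
the $D_i$ and under substitution into convergent series. By (\ref{finite}) it contains every
formal semi-invariant. We give the variables $c$ the weight $1$.

\begin{lemm}\label{flat}
If $\cJ$ is invariant, then $\cR\cap\hJ=\cJ\cR$. If $\cJ_1,\cJ_2$ are invariant, then
$(\cR+\hJ_1)\cap(\cR+\hJ_2)=\cR+\widehat{\cJ_1\cap\cJ_2}$.
\end{lemm}

\begin{proof}
Let $f=E(x,c(x))\in\hJ$. The ideal of $\C\{x,c\}$ generated by the $E_\chi$ is generated by
finitely many of them, and it contains $E$ because it is closed. Each
$E_\chi(x,c(x))=f_\chi\in\hJ$ is a combination of semi-invariant generators of $\cJ$ with formal
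semi-invariant coefficients. Hence $f\in\cJ\cR$.

If $f\equiv h_a\bmod\hJ_a$ with $h_1,h_2\in\cR$, the first assertion gives $h_1-h_2=g_1+g_2$ with
$g_a\in\cJ_a\cR$. Then $f\equiv h_1-g_1$ modulo $\hJ_1\cap\hJ_2=\widehat{\cJ_1\cap\cJ_2}$.
\end{proof}

Artin's theorem \cite{Art} states that, over $\R$ or $\C$, a formal solution without constant
term of a finite system of convergent equations is approximated to any order by convergent
solutions. The next lemma is essentially a special case of \cite{BM}; we shall need its proof in
Section \ref{real}.

\begin{lemm}\label{artin}
Let $E(x,c)$ be a finite system of convergent series, and let $c(x)$ be formal first integrals
vanishing at $0$ with $E(x,c(x))\equiv0\bmod\hI$. Then $c(x)$ is approximated to any order by
convergent first integrals with the same property.
\end{lemm}

\begin{proof}
By Lemma \ref{flat}, $E(x,c(x))$ is a combination of elements of $\cI$ with coefficients in
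$\cR$. Enlarging $c$ and subtracting this combination, we may assume $\cI=0$. As in the proof of
that lemma, we may then replace the equations by finitely many of their weight components.

Let $u=(u_1,\dots,u_p)$ be monomials generating the polynomial first integrals, and write
$c(x)=\gamma(u(x))$ with $\gamma$ formal. Each equation has the form
$\sum_ax^{Q_a}E_a(u(x),c)$ with $E_a$ convergent. The polynomial vectors $(p_a(u))_a$ such that
$\sum_a x^{Q_a}p_a(u(x))=0$ form a graded $\C[u]$-module, with finitely many homogeneous
generators $p^{(b)}$. Arguing degree by degree, every formal relation is a formal combination of
these. Hence
$$
\textstyle E_a(u,\gamma(u))=\sum_bh_b(u)p^{(b)}_a(u)
$$
for some formal $h_b$. Apply Artin's theorem to all these equations, with variables $u$ and
unknowns $\gamma$ and $h_b-h_b(0)$, and substitute $u=u(x)$.
\end{proof}

The heart of the proof is the following statement.

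\begin{prop}\label{key}
The components of $\Phi$ belong to $\cR+\hI$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Phi=\Psi(x,c(x))+\sum g_bh_b$ with $\Psi$ convergent, $g_b\in\cI$ and $h_b$ formal. Apply
Lemma \ref{artin} to the system $F_i(\Psi(x,c))-\Psi(D_ix,c)$, $1\le i\le l$, and replace the
$h_b$ by their $N$-jets. This gives the holomorphic linearization $\tilde\Phi$ of item 1.

If $\Pi\Phi\equiv\Theta\bmod\hI$ with $\Theta$ convergent, add $\Pi\Psi(x,c)-\Theta(x)$ to the
system. Then $h=\Phi-\tilde\Phi$ satisfies $\Pi h\equiv0$ and
$h\circ D_i-D_ih\equiv f_i\circ\Phi-f_i\circ\tilde\Phi$ modulo $\hI$. If $h$ vanishes modulo
$\hI+\fm^k$, the right side vanishes modulo $\hI+\fm^{k+1}$, and hence so does $h$. Thus
$\Phi\equiv\tilde\Phi\bmod\hI$.
\end{proof}

\paragraph{Reduction to a primary ideal.}
Call a proper invariant ideal $\fq$ \emph{$D$-primary} if every semi-invariant germ is either
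nilpotent or a non-zero-divisor modulo $\fq$. If a semi-invariant $f$ is neither, then for large
$m$ the ideal $\fq=(\fq:f^m)\cap(\fq+(f^m))$ is the intersection of two larger invariant ideals.
By noetherian induction, $\cI$ is a finite intersection of $D$-primary ideals. By Lemma
\ref{flat}, it suffices to prove Proposition \ref{key} modulo one such ideal $\fq\supset\cI$,
which we now fix. ``Nilpotent'' will mean nilpotent modulo $\fq$. Put
\begin{gather*}
S=\{s: x_s\text{ is not nilpotent}\},\qquad \Lambda=\{\mu^P:P\in\N^S\},\\
\Gamma=\{\chi\in\Lambda:\chi^{-1}\in\Lambda\},\qquad S_0=\{s\in S:\mu_s\in\Gamma\}.
\end{gather*}
If a product of elements of $\Lambda$ lies in the group $\Gamma$, so does each factor. Hence
$\Gamma=\{\mu^P:P\in\N^{S_0}\}$. A semi-invariant germ with weight outside $\Lambda$ lies in the
ideal $(x_s)_{s\notin S}$, so it is nilpotent.

Call a semi-invariant germ \emph{essential} if it is not nilpotent and its weight is in $\Gamma$.
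A product of semi-invariants is essential if and only if each factor is. Let $\fp$ be the ideal
generated by the non-essential semi-invariants. It is invariant, and contains $\fq$ and the $x_s$
with $s\notin S_0$. It contains no essential germ, because an element of $\fp$ with weight in
$\Gamma$ is a sum of nilpotent germs.

We split the coordinate directions in two. If $S_0\ne\emptyset$, put
$$
K=\{j:\partial_j\cI\subset\fp\},\qquad W=\{1,\dots,n\}\setminus K .
$$
If $S_0=\emptyset$, then $\fp=\fm$, and we put $K=\{1,\dots,n\}$ and $W=\emptyset$. The next lemma
is the only place where the absence of drift is used.

\begin{lemm}\label{div}
Let $S_0\neq\emptyset$, and let $\cE$ be the set of $Q$ such that $x^Q\notin\fq$ or
$Q\in e_j+\N^{S_0}$ for some $j\in K$. Then $x^Q\notin\cI$ for $Q\in\cE$. Moreover there is
$\delta>0$ such that, for $Q\in\cE$ and $w\in W$, either $\mu^Q=\mu_w$ or
$|\mu^Q-\mu_w|\ge\delta$.
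\end{lemm}

\begin{proof}
We claim that $ux^Q\notin\cI$ whenever $u$ is essential and $Q\in\cE$; the first assertion is the
case $u=1$. The claim is clear if $x^Q\notin\fq$. Otherwise $Q=e_j+P$ with $j\in K\setminus S_0$
and $P\in\N^{S_0}$. Since $x_j\in\fp$, we have $\partial_j(ux^Q)\equiv ux^P\not\equiv0\bmod\fp$.
As $j\in K$, this gives $ux^Q\notin\cI$.

Let $w\in W$. Some semi-invariant $g\in\cI$ has $\partial_wg\notin\fp$, so $\partial_wg$ is
essential. Choose $P\in\N^{S_0}$, $P\neq0$, such that $x^P\partial_wg$ has weight $1$. Then
$x^Pg\in\cI\cap\fm^2$ has weight $\mu_w$, and $u=\partial_w(x^Pg)\equiv x^P\partial_wg\bmod\cI$ is
essential. Thus $u^mx^Q\notin\cI$ for all $m$ and all $Q\in\cE$, and (\ref{drift}) applies.
\end{proof}

\paragraph{The solution modulo $\fp$.}
Let $y=(x_s)_{s\in S_0}$. Let $X=(\varphi,(\eta_j)_{j\in K})$ be obtained from
$(\Phi,(\partial_j\Phi-e_j)_{j\in K})$ by setting the other variables equal to $0$. Then $X(0)=0$.
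By the definition of $K$, the conjugacy equation can be differentiated in the directions $j\in K$
modulo $\hat\fp$. This gives
\begin{equation}\label{prolong}
\begin{gathered}
X\circ D_i\equiv\bF_i(X)\bmod\hat\fp,\\
\bF_i(X):=\big(F_i(\varphi),\ (\mu_{i,j}^{-1}dF_i(\varphi)(e_j+\eta_j)-e_j)_{j\in K}\big).
\end{gathered}
\end{equation}
Let $T(X)$ be the matrix with columns $e_j+\eta_j$ for $j\in K$ and $e_w$ for $w\in W$. Define a
holomorphic matrix function $L_i$ of $X$ by
\begin{equation}\label{frame}
T(\bF_i(X))^{-1}\,dF_i(\varphi)\,T(X)=D_i+L_i(X).
\end{equation}
Then $L_i(0)=0$, and the columns of $L_i$ with index in $K$ vanish identically.

\begin{lemm}\label{stepone}
The entries of $X$ belong to $\cR+\hat\fp$.
\end{lemm}

This is trivial if $S_0=\emptyset$, so assume the contrary. We shall estimate $X$ in the
finite-dimensional algebras $\mathcal A_N=\hO/(\hat\fp+\fm^N)$, which are graded by $\Gamma$.
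Define the \emph{height} of $\chi\in\Gamma$ by $\hgt\chi=\min\{|P|:P\in\N^{S_0},\ \mu^P=\chi\}$.
It is subadditive.

Let $c$ be a finite list of formal first integrals vanishing at $0$, let $r>0$, and let $\tau$ be a
concave nondecreasing function on $[0,\infty)$ with $\tau(0)=0$. For $f\in\mathcal A_N$ put
$$
\|f\|_\tau=\inf\sum|b_{P,\alpha}|\,r^{|P|+|\alpha|}\,e^{\tau(\hgt\mu^P)},
$$
the infimum being over all polynomial expressions $f=\sum b_{P,\alpha}y^Pc^\alpha$ in
$\mathcal A_N$. Only monomials of degree less than $N$ matter. This is an algebra norm, it is
continuous in $r$, and $\|f\|_\tau=\sum_\chi e^{\tau(\hgt\chi)}\|f_\chi\|_0$. The norm of a vector
or matrix is the sum of the norms of its entries. We use the function
$$
\sigma(p)=\sum_{k\ge0}a_k\min(2^{-k}p,1),\qquad a_k=k+2\ln(1/\omega_{k+5}).
$$
It is finite because $D$ is diophantine on $\cI$, and the sequence $a_k$ is nondecreasing.

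\begin{lemm}\label{apriori}
There are $\varepsilon,C>0$ and $k_0$, independent of $N$, $c$ and $r$, with the following
property. If $\|X\|_\sigma\le\varepsilon$ and $k\ge k_0$, the sum of the components $X_\chi$ with
$2^{k+1}<\hgt\chi\le2^{k+2}$ has $\sigma$-norm at most $Ce^{-k}$.
\end{lemm}

\begin{proof}
All implied constants are independent of $k,N,c,r$ and of small $\varepsilon$. Put $m=2^k$ and
write $f=f'+f''$, where $f'$ collects the components of height at most $m$. With
$\tilde p=\min(p,4m)$, define two more concave nondecreasing functions:
$$
\sigma^-(p)=\sigma(p)-a_k\min(p/m,1),\qquad
\sigma^+(p)=\sigma^-(\tilde p)+a_k\min(\tilde p/m,2).
$$
We have $\sigma^-\le\sigma$, $\sigma^+\le\sigma^-+2a_k$, and $\sigma^-=\sigma-a_k$ on $[m,\infty)$.
Since $\sigma(16m)-\sigma(4m)\ge\frac12a_{k+3}+\frac34a_{k+4}\ge a_k$, we also have
\begin{equation}\label{plus}
\sigma^+\le\sigma\ \text{ on }[0,m]\cup[16m,\infty),\qquad
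\sigma^+=\sigma+a_k\ \text{ on }[2m,4m].
\end{equation}

Call $f$ \emph{small} if $\|f\|_{\sigma^-}=O(e^{-a_k})$, and write $f\sim g$ if
$\|f-g\|_{\sigma^+}=O(1)$. If $\|f\|_\sigma=O(1)$, then $f'\sim0$, $f''$ is small, and the product
of $f$ with a small element is small. The product of two small elements is $\sim0$. Therefore, if
$A$ is a fixed convergent series and $\|Y\|_\sigma=O(\varepsilon)$, Taylor's formula gives
\begin{equation}\label{para}
A(Y')\sim0,\qquad A(Y)-A(Y')\text{ is small},\qquad A(Y)''\sim dA(Y')Y''.
\end{equation}

Let $(\xi,\kappa)$ be $(\varphi'',1)$ or one of the $(\eta_j'',\mu_j)$, $j\in K$. Put
$$
h_i=\kappa_i\,\xi\circ D_i-dF_i(\varphi')\xi,\qquad H=1+\max_i\|h_i\|_{\sigma^+}.
$$
We claim that
\begin{equation}\label{linear}
\|\xi\|_{\sigma^+}=O(H/\omega_{k+5}).
\end{equation}
Set $v=T(X')^{-1}\xi$, so that $\|v\|_\sigma=O(1)$. By (\ref{prolong}) we have
$X'\circ D_i=\bF_i(X)'$, and $\xi\circ D_i$ is small, being part of $\bF_i(X)''$. By (\ref{para}),
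both $T(\bF_i(X)')^{-1}$ and $T(\bF_i(X'))^{-1}$ differ from $T(\bF_i(X))^{-1}$ by small matrices.
Hence $v\circ D_i\sim T(\bF_i(X'))^{-1}\,\xi\circ D_i$, and (\ref{frame}) gives
$$
\kappa_i\,v\circ D_i-D_iv\ \sim\ L_i(X')v+T(\bF_i(X'))^{-1}h_i .
$$
Only the entries $v_W=(v_w)_{w\in W}$ occur in $L_i(X')v$. So the $\sigma^+$-norm of the left side
is $O(H+\varepsilon\|v_W\|_{\sigma^+})$. The component of weight $\chi$ of its $j$-th entry is
$(\kappa_i\chi_i-\mu_{i,j})(v_j)_\chi$.

By (\ref{plus}), the components of $v$ of height at most $m$, or more than $16m$, contribute $O(1)$
to $\|v\|_{\sigma^+}$. Choose $k_0$ such that $2^{k_0}$ exceeds the heights of the finitely many
$\mu_j/\kappa$ which lie in $\Gamma$. For the remaining weights we then have
$\mu_j\ne\kappa\chi=\mu^Q$, with $Q\in\cE$ and $|Q|\le16m+1\le2^{k+5}$. By Lemma \ref{div},
$|\kappa\chi-\mu_j|$ is at least $\omega_{k+5}$, and at least $\delta$ if $j\in W$. Thus
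$\|v_W\|_{\sigma^+}=O(H+\varepsilon\|v_W\|_{\sigma^+})$, which gives $\|v_W\|_{\sigma^+}=O(H)$ for
$\varepsilon$ small. Then $\|v\|_{\sigma^+}=O(H/\omega_{k+5})$, and (\ref{linear}) follows from
$\xi=T(X')v$.

Now apply the last relation of (\ref{para}) to (\ref{prolong}). For $\xi=\varphi''$ it gives
$h_i\sim0$, whence $\|\varphi''\|_{\sigma^+}=O(\omega_{k+5}^{-1})$. For $\xi=\eta_j''$ it gives
$h_i\sim d^2F_i(\varphi')(\varphi'',e_j+\eta_j')$, whence $H=O(\omega_{k+5}^{-1})$. So
$\|X''\|_{\sigma^+}=O(\omega_{k+5}^{-2})$. By (\ref{plus}), the components with height in
$(2m,4m]$ have total $\sigma$-norm $O(e^{-a_k}\omega_{k+5}^{-2})=O(e^{-k})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stepone}]
Choose $k_1\ge k_0$ with $C\sum_{k\ge k_1}e^{-k}\le\varepsilon/3$. Only finitely many weights have
height at most $2^{k_1+1}$. By (\ref{finite}), the corresponding part of $X$ is a polynomial
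without constant term in $y$ and in a finite list $c$ of formal first integrals vanishing at $0$.
Fix this list. There is $r_0>0$ such that this part has $\sigma$-norm at most $\varepsilon/3$ for
all $r\le r_0$ and all $N$.

For $r\le r_0$, Lemma \ref{apriori} now shows that $\|X\|_\sigma\le\varepsilon$ implies
$\|X\|_\sigma\le2\varepsilon/3$. For fixed $N$, this norm is continuous in $r$ and tends to $0$
with $r$. Hence it is at most $2\varepsilon/3$ for $r=r_0$. So for every $N$ there is a polynomial
vector $\sum b^N_{P,\alpha}y^Pc^\alpha$ which equals $X$ in $\mathcal A_N$ and satisfies
$\sum|b^N_{P,\alpha}|r_0^{|P|+|\alpha|}\le\varepsilon$. A subsequence converges coefficientwise to
a convergent series in $(y,c)$, which equals $X$ in every $\mathcal A_N$.
\end{proof}

\paragraph{The solution modulo $\fq$.}
Let $\Phi_0$ and $T_0$ have entries in $\cR$ and be congruent modulo $\hat\fp$ to $\varphi$ and
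$T(X)$. Write $\Phi=\Phi_0+T_0v$, so that $v$ has entries in $\hat\fp$. Modulo $\hat\fq$,
$$
v\circ D_i-D_iv\equiv(T_0\circ D_i)^{-1}\big(F_i(\Phi_0+T_0v)-\Phi_0\circ D_i\big)-D_iv .
$$
Expand the right side in powers of $v$. By (\ref{prolong}) and (\ref{frame}), modulo $\hat\fp$ the
constant term vanishes and the linear term is $L_i(X)v$.

Let $t_1(x),\dots,t_p(x)$ be non-essential semi-invariants generating $\fp$. Introduce variables
$t_b$ with the same weights. By Lemma \ref{flat}, for a suitable list $c$ of first integrals,
\begin{equation}\label{veq}
v\circ D_i-D_iv\equiv H_i(x,c(x),t(x),v)\bmod\hat\fq,
\end{equation}
where $H_i(x,c,t,v)$ is convergent, $H_i$ and $\partial_vH_i$ vanish at the origin, and
\begin{quote}
$(*)$ every monomial of $H_i$ is divisible by some $t_b$, or by some $v_jv_{j'}$, or by some $v_w$
with $w\in W$.
\end{quote}
Also $(v_j)_{\mu_j}\in\hat\fp$. Enlarging $c$, we can write
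$(v_j)_{\mu_j}=\beta_j(x,c(x),t(x))$, where $\beta_j$ is a polynomial each of whose monomials
contains some $t_b$.

Call a monomial $x^Qt^Bc^\alpha$ \emph{admissible} if $x^Qt(x)^B\notin\fq$. For $\chi\ne\mu_j$,
choose $i=i(j,\chi)$ with $|\chi_i-\mu_{i,j}|=|\chi-\mu_j|$. Let $V(x,c,t)$ be the unique formal
series with $V(0)=0$ and
\begin{equation}\label{rec}
V_j=\beta_j+\sum_{\chi\ne\mu_j}\frac{[H_{i,j}(x,c,t,V)]_\chi}{\chi_i-\mu_{i,j}},\qquad i=i(j,\chi),
\end{equation}
where $[\ ]_\chi$ keeps the admissible monomials of weight $\chi$. After the substitution
$c=c(x)$, $t=t(x)$, equation (\ref{rec}) becomes an equation in $\hO/\hat\fq$. It has only one
solution vanishing at $0$, since its right side is an $\fm$-adic contraction. By (\ref{veq}), $v$
is a solution. So $v\equiv V(x,c(x),t(x))\bmod\hat\fq$, and it remains to prove that $V$ converges.

Iterating (\ref{rec}) expands $V$ as a sum over finite rooted trees. Each vertex has an index
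$j\in\{1,\dots,n\}$ and is of one of two kinds. A \emph{source} has no child and carries a term of
$\beta_j$. Any other vertex carries a term $\mathrm{const}\cdot M\,v_{j_1}\cdots v_{j_e}$ of
$H_{i,j}$, where $M$ is a monomial in $(x,c,t)$, and has $e\ge0$ children, with indices
$j_1,\dots,j_e$.

Let $M_\nu$ be the product of the monomials in $(x,c,t)$ carried by a vertex $\nu$ and its
descendants, and let $\chi_\nu$ be its weight. By $(*)$ applied to a leaf, every $M_\nu$ contains
some $t_b$. If $\nu$ is not a source, then $M_\nu$ is admissible, $i=i(j,\chi_\nu)$, and $\nu$
contributes a divisor of modulus $\delta_\nu=|\chi_\nu-\mu_j|\neq0$.

Give $x_s$ and $c_a$ degree $1$. Give the $t_b$ a degree $d_0\ge1$ so large that each $t_b(x)$ has
an expression (\ref{finite}) with $|Q_a|\le d_0$. Then
\begin{quote}
$(**)$ an admissible monomial $M$ has weight $\mu^Q$ for some $Q$ with $x^Q\notin\fq$ and
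$|Q|\le\deg M$.
\end{quote}

\begin{lemm}\label{count}
There is $C>0$ such that $\prod_\nu\delta_\nu^{-1}\le C^d$ for every tree, where
$d=\deg M_{\mathrm{root}}$.
\end{lemm}

\begin{proof}
We may assume that the root is not a source. Let $\mathrm{nil}(M)$ be the number of factors $x_s$
or $t_b$ of $M$ which represent nilpotent germs, counted with multiplicity. It is at most a
constant $n_0$ on admissible monomials. Choose $0<\theta\le1$, with $\theta\le\delta$ if
$W\neq\emptyset$, so small that for $0<\omega\le1$ and all $j,s$,
$$
|\chi-\mu_j|<\theta\omega,\quad|\chi'-\mu_j|<\theta\omega\quad\Longrightarrow\quad
|\mu_s\chi/\chi'-\mu_s|<\omega .
$$
Fix $k$ and $j$, and \emph{mark} the vertices of index $j$ which are not sources and have
$\delta_\nu<\theta\omega_k$. By $(**)$ and Lemma \ref{div}, a marked vertex has $j\in K$ and
$\deg M_\nu>2^k$.

Let $\nu'$ be a marked strict descendant of a marked vertex $\nu$, and let $M=M_\nu/M_{\nu'}$. We
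claim that $\mathrm{nil}(M)\ge1$ or $\deg M\ge2^k$. Since $j\notin W$, $(*)$ shows that the parent
of $\nu'$ carries some $t_b$ or has another child. So $M$ contains some $t_b$. Suppose that
$\mathrm{nil}(M)=0$. The weight $\chi=\chi_\nu/\chi_{\nu'}$ of $M$ is then a product of elements of
$\Lambda$, one of which is not in $\Gamma$. Hence $\chi\neq1$, and $S\ne\emptyset$. For $s\in S$ the
monomial $x_sM$ is admissible and $0<|\mu_s\chi-\mu_s|<\omega_k$. By $(**)$, $\deg M+1>2^k$, which
proves the claim.

Thus the additive function $2^{-k}\deg+\,\mathrm{nil}$ is at least $1$ on $M_\nu$ and on
$M_\nu/M_{\nu'}$. The marked vertices form a forest for the induced order. To each leaf $\nu$ of
this forest attach $M_\nu$, and to each of its vertices $\nu$ with exactly one child $\nu'$ attach
$M_\nu/M_{\nu'}$. These monomials come from disjoint parts of the tree, so there are at most
$2^{-k}d+n_0$ of them. The other vertices of the forest are no more numerous than its leaves.
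Nothing is marked unless $d>2^k$. So at most $2(1+n_0)2^{-k}d$ vertices are marked.

The whole tree has at most $2d$ vertices, since those with at most one child carry a nonconstant
monomial. Each divisor satisfies either $\delta_\nu\ge\theta\omega_0$, or
$\theta\omega_{k+1}\le\delta_\nu<\theta\omega_k$ for some $k$. Therefore
$$
\sum_\nu\ln\frac1{\delta_\nu}\le2d\ln\frac1{\theta\omega_0}
+2n(1+n_0)\,d\sum_{k\ge0}2^{-k}\ln\frac1{\theta\omega_{k+1}},
$$
and the last series converges.
\end{proof}

Let a bar replace the coefficients of a series by their moduli. With the divisors omitted, the sum
over trees is majorized by the solution of
$\bar V=\bar\beta+\sum_i\bar H_i(x,c,t,\bar V)$, $\bar V(0)=0$, which converges by the implicit
function theorem. By Lemma \ref{count}, $V$ converges. This proves Proposition \ref{key}, and with
it Theorem \ref{main}.

\paragraph{Proof of Theorem \ref{converse}.}
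Let $j$, $g$, $u$ violate (\ref{drift}). There is a sequence $Q_\nu$ such that $u^mx^{Q_\nu}\notin\cI$
for all $m$, and the $\mu^{Q_\nu}$ are distinct, different from $\mu_j$, and tend to $\mu_j$. After
extraction, $|Q_\nu|\ge2$ and each coordinate of $Q_\nu$ is constant or strictly increasing. Let
$S_1$ be the set of increasing coordinates.

\begin{proof}[Proof of item 1]
By Remark \ref{monomial} we may take $u=x^R$, with $x_jx^R\in\cI$. Let $S$ now denote the union of
$S_1$ and the support of $R$. No monomial with exponent in $Q_1+\N^S$ lies in $\cI$. In particular,
$x_j$ occurs in none of them.

Let $G$ be the closure of $\{\mu^P:P\in\N^{S_1}\}$ in $(\C^*)^l$. Since
$\mu^{Q_{\nu+1}-Q_\nu}\to1$, it contains $\mu_s^{-1}$ for $s\in S_1$. So it is a closed subgroup,
and it is not discrete. Its Lie algebra is a real subspace $\mathfrak g\ne0$ of $\C^l$. The set
$Z=\{\mu^A/\mu_j:A\in Q_1+\N^{S_1}\}$ is dense in a coset of $G$ and accumulates at $1$, so it is
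dense in $G$. Take $u_\nu=2^{-\nu}$, $\xi\in\mathfrak g\setminus\{0\}$, and
$$
\alpha(\zeta)=\zeta\xi+\sum_{\nu\ge1}\xi_\nu\,\zeta^2\prod_{\nu'<\nu}(\zeta-u_{\nu'}),
\qquad \xi_\nu\in\mathfrak g,\quad|\xi_\nu|\le4^{-\nu}.
$$
This is holomorphic for $|\zeta|<1$. By density we can choose the $\xi_\nu$ successively so that
$e^{\alpha(u_\nu)}\in Z$. The map $a=\mu_je^\alpha$ is injective near $0$. So for $\nu\ge\nu_0$ we
have $a(u_\nu)=\mu^{A_\nu}$, where $A_\nu\in Q_1+\N^{S_1}$, $|A_\nu|\ge2$, and these weights are
distinct and different from $\mu_j$. Put
$$
\phi=\sum_{\nu\ge\nu_0}\frac{x^{A_\nu}}{u-u_\nu},\qquad
g_i=\phi\circ D_i-a_i(u)\phi=\sum_{\nu\ge\nu_0}x^{A_\nu}\,\frac{a_i(u_\nu)-a_i(u)}{u-u_\nu}.
$$
The series $\phi$ is formal, but $g_i$ converges, since the divided differences are uniformly
bounded near $u=0$.

Let $G_i$ be obtained from $D_ix$ by replacing its $j$-th component with $a_i(u)x_j$, and let
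$F_i=G_i+g_ie_j$. The $G_i$ commute and are linear modulo $x_jx^R$. The map $\Phi=x+\phi e_j$
satisfies $F_i\circ\Phi=\Phi\circ G_i$. Hence the $F_i$ commute, $\Phi$ linearizes them on $\cI$,
and $\Phi^{\pm1}=x\pm\phi e_j$ has resonant part $\Id$.

Suppose that $\Psi$ is a holomorphic linearization on $\cI$. For $s\neq j$ we have
$\Psi_s\equiv(\Psi_s)_{\mu_s}\bmod\cI$, so we may assume that $\Psi_s$ has weight $\mu_s$. Then
$\tilde u=\Psi^R$ is a first integral. Take the component of weight $\mu^{A_\nu}$ of the $j$-th
conjugacy equation, for an $i$ such that $a_i(u_\nu)-a_i(\tilde u)$ is a unit. We get
$$
(\Psi_j)_{\mu^{A_\nu}}\equiv\Psi^{A_\nu}/(\tilde u-u_\nu)\bmod\cI ,
$$
and the left sides converge on a polydisc independent of $\nu$.

Write $x=(y,z)$ with $y=(x_s)_{s\in S}$, and accordingly $\Psi=(\Psi',\Psi'')$ and
$A_\nu=(P_\nu,B)$; here $B$ does not depend on $\nu$. The series $(\Psi'')^B$ contains the monomial
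$z^B$. Choose $B'\le B$, minimal for the product order, such that the coefficient $h(y)$ of
$z^{B'}$ in it is not zero. No monomial $y^Pz^{B'}$ lies in $\cI$, so we may compare the
coefficients of $z^{B'}$ in the last congruence. In the local coordinates $Y=\Psi'(y,0)$, we find
that the germs $h\,Y^{P_\nu}/(Y^R-u_\nu)$ all extend holomorphically to a fixed neighborhood of
$0$. On each line $\C Y_0$ with $Y_0\in(\C^*)^S$, the function $h$ then has zeros accumulating at
$0$. So $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of item 2]
Put $u_\nu=\mu^{Q_\nu}-\mu_j$. The $\mu^{Q_\nu}/\mu_j$ form an infinite subset of the group
generated by the eigenvalues. After extraction, there is a homomorphism $\vartheta$ from this group
to $\Z$ such that $\vartheta(\mu^{Q_\nu}/\mu_j)$ is positive and strictly increasing. Call
$\vartheta(\mu^Q/\mu_j)$ the \emph{level} of $x^Q$. For $\varepsilon_\nu\in\{0,1\}$, let
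$f=\sum\varepsilon_\nu x^{Q_\nu}$ and $F=Dx+(g+f)e_j$. The map $\Phi=x+\phi e_j$ linearizes $F$ on
$\cI$ if
$$
\phi\circ D-\mu_j\phi=(g+f)(x+\phi e_j)-g .
$$
The level of a product $(\partial_j^eh)\phi_1\cdots\phi_e$ of semi-invariants is the sum of the
levels of $h,\phi_1,\dots,\phi_e$, and $g$ has level $0$. By induction on the degree, the equation
therefore has a formal solution of order at least two whose terms all have positive level. In
particular $\Pi\Phi=\Id$. The component of $\phi$ of weight $\mu^{Q_\nu}$ is
$\varepsilon_\nu\psi_\nu$ plus a series which depends only on the earlier $\varepsilon_{\nu'}$,
where $\psi_\nu=x^{Q_\nu}/(u_\nu-u)$.

We claim that, for each polydisc $\Delta$, infinitely many $\psi_\nu$ are not congruent modulo $\cI$
to functions holomorphic on $\Delta$. Given this, we can choose the $\varepsilon_\nu$ successively so
that, for arbitrarily small $\Delta$, some component of $\phi$ has no such representative. Then
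$\phi$ does not converge modulo $\cI$.

To prove the claim, extract again so that $x^{Q_\nu}\notin\fq$ for all $\nu$, where $\fq$ is now a
primary component of $\cI$ in the usual sense, with $u\notin\sqrt\fq$. Then $x_s\notin\sqrt\fq$ for
$s\in S_1$. Complete $u=\pi_1$ to a system of parameters $\pi=(\pi_1,\dots,\pi_d)$ of $\cO/\fq$.
This ring is a finite torsion-free $\C\{\pi\}$-module, so it has a $\C\{\pi\}$-linear embedding
$\iota$ into a free module of the same rank. By coherence of the direct image under the finite map
$\pi$, the map $\iota$ sends functions holomorphic on $\Delta$ to vectors holomorphic on a fixed
polydisc $\Omega\subset\C^d$.

Multiplication by $x_s$, $s\in S_1$, is given by a meromorphic matrix whose determinant is not
identically zero, and $\iota(x^{Q_1})\ne0$. So, after shrinking $\Omega$, the zeros of all the
vectors $\iota(x^{Q_\nu})$ lie in one proper analytic subset $\Sigma$ of $\Omega$. If $\psi_\nu$ has
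a representative on $\Delta$, then $\iota(x^{Q_\nu})=(u_\nu-\pi_1)\iota(\psi_\nu)$ vanishes on
$\Omega\cap\{\pi_1=u_\nu\}$. Since $u_\nu\to0$, the set $\Sigma$ contains only finitely many of
these hyperplanes.
\end{proof}

\section{Families of totally real $n$-manifolds in $(\C^n,0)$}\label{real}

Let $M_1,\dots,M_m$ be germs at $0$ of real analytic totally real $n$-manifolds. Each $M_i$ is the
fixed set of an anti-holomorphic involution $\rho_i$, whose linear part $\rho_i^0$ fixes $T_0M_i$.
Put $F_i=\rho_i\circ\rho_1$, and assume that the linear parts $D_i=\rho_i^0\circ\rho_1^0$ are
diagonal. Let $\cI$ be a proper ideal stable under the maps $f\mapsto\overline{f\circ\rho_i^0}$; it
is then invariant.

\begin{defi}
A formal or holomorphic map $\Phi$, tangent to the identity, {\bf straightens the family on $\cI$}
if $\rho_i\circ\Phi\circ\rho_i^0\equiv\Phi\bmod\hI$ for all $i$.
\end{defi}

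In \cite[Theorem 3.2]{Sto15} a holomorphic straightening is obtained for abelian, non-resonant
families and monomial ideals. None of these three restrictions is needed once a formal
straightening exists.

\begin{theo}
Assume that $D$ is diophantine and drift-free on $\cI$. If the family is formally straightened on
$\cI$, it is straightened on $\cI$ by a holomorphic map $\tilde\Phi$. In particular, the analytic set
$\mathcal S=\tilde\Phi(V(\cI))$ satisfies
$$
M_i\cap\mathcal S=\tilde\Phi\big(T_0M_i\cap V(\cI)\big),\qquad 1\le i\le m.
$$
\end{theo}

\begin{proof}
The operations $\Phi\mapsto\rho_i\circ\Phi\circ\rho_i^0$ preserve congruences modulo $\hI$. Hence
$\Phi$ is a straightening if and only if it linearizes $F$ on $\cI$ and
$\rho_1\circ\Phi\circ\rho_1^0\equiv\Phi$. By Proposition \ref{key}, a formal straightening is
congruent to some $\Psi(x,c(x))$ with $\Psi$ convergent.

The involution $f^*=\overline{f\circ\rho_1^0}$ preserves first integrals, because
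$\rho_1^0D_i\rho_1^0=D_i^{-1}$. Call $f$ real if $f^*=f$. Splitting the $c_a$ into real and
imaginary parts, we may assume that they are real. For real first integrals $c$, the straightening
condition says that the holomorphic system
$$
F_i(\Psi(x,c))-\Psi(D_ix,c)\quad(1\le i\le m),\qquad
\rho_1\big(\Psi(\rho_1^0x,\bar c)\big)-\Psi(x,c)
$$
vanishes modulo $\hI$ for $c=c(x)$.

Lemma \ref{artin} holds with real first integrals. Indeed, in its proof we may take the added first
integrals real, and replace the generators $u$ by their real and imaginary parts, which are
homogeneous polynomials. Then $\gamma$ can be taken with real coefficients. We split the $h_b$ and
the final equations into real and imaginary parts, and apply Artin's theorem over $\R$. This gives
$\tilde\Phi$, which is made tangent to the identity as in the proof of Theorem \ref{main}. On
$V(\cI)$ we have $\rho_i\circ\tilde\Phi=\tilde\Phi\circ\rho_i^0$, and the last assertion follows by
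taking fixed points.
\end{proof}

\end{document}
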